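\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\dist{\mathrm{dist}}
\def\m{{\bf m}}
\def\n{{\bf n}}

\numberwithin{equation}{section}
\begin{document}

\title{A short proof of the fractional moment bound\\
for non-monotone Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgart, Shamis and Sodin on the
exponential decay of fractional moments of the resolvent for Schr\"odinger
operators with non-monotone matrix-valued random potentials. The decoupling
inequality behind the theorem is obtained by comparing the values of a
rational function at two points, one arbitrary and the other non-resonant.
The comparison needs only the triangle inequality and a union bound, and it
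replaces the two-sided integral estimates and reverse H\"older inequalities of
the original proof. The range of exponents is slightly enlarged, and the
discrete alloy-type model is covered by the same lemma.
\end{abstract}

\section{Introduction}
\subsection{Random block operators}

The Anderson model is the sum of a hopping term and a potential with
independent random values $v(x)$. Aizenman and Molchanov \cite{AM} proved that
it is localised at strong disorder by showing that the fractional moments of
its resolvent decay exponentially. In that model each entry of the resolvent is
a fractional-linear function of each $v(x)$. Averaging over $v(x)$ alone then
bounds a fractional moment of the diagonal entry at $x$, whatever the potential
is elsewhere.

Suppose now that $v(x)$ is multiplied by a Hermitian matrix $A$ with
eigenvalues of both signs, as happens for the anisotropic XY chain in a random
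field (see Sims and Stolz \cite{SS}). The operator is no longer monotone in
$v(x)$, and this a priori bound is lost. Indeed, a diagonal block of the
resolvent has the form $(vA+M)^{-1}$, where $M$ depends on the other sites,
and for
\[ A=\begin{pmatrix}0&1\\1&0\end{pmatrix}~,\qquad
   M=\begin{pmatrix}t&0\\0&0\end{pmatrix} \]
it has the entry $-t/v^2$, whose moments are unbounded in $t$. Elgart, Shamis
and Sodin \cite{ESS} showed that the fractional moments are nevertheless
bounded and decay exponentially.

\vspace{.4cm}
{\it Summary of results.}
We give a self-contained proof of their main result,
\cite[Theorem~1.1]{ESS}, and of its analogue for alloy-type potentials,
\cite[Theorem~1.2]{ESS}.

The difficulty in both theorems lies in a decoupling inequality, which
separates the resolvent from the potential at one site. In \cite{ESS} it is
reached through matching upper and lower bounds on integrals of ratios of
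polynomials. These give a reverse H\"older inequality and a moment bound for
the single-site resolvent. The Cauchy--Schwarz inequality then yields
decoupling for small exponents, and the two-sided bounds are used once more to
reach the remaining exponents. The alloy-type model requires, in addition, a
reverse H\"older inequality in several variables.

None of these steps is needed here. We observe that the $s$-th moment of a
rational function $f$ is at most a constant times $|f(w)|^s$, at \emph{any}
point $w$ of bounded size which is not close to a zero of $f$. We may therefore
choose $w$ to be non-resonant as well, and at such a point the decoupling
inequality holds without any averaging.

\vspace{.4cm}
{\it Relation to earlier work.}
The passage from decoupling to exponential decay in Section~\ref{s:proof} is
that of \cite{AM,ESS}. In particular, we take from \cite{ESS} the idea that the
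inequality responsible for the decay also supplies the missing a priori bound.
Our contribution is the proof of decoupling in Section~\ref{s:two}.

Its closest precedent is due to Aizenman and Graf \cite[Appendix~C]{AG}, who
treat scalar fractional-linear functions by integrating a symmetric two-point
inequality over two copies of the random variable. Resampling of the potential
is also used by Aizenman, Elgart, Naboko, Schenker and Stolz \cite{AENSS}.
Discarding a neighbourhood of the zeros of a polynomial is a classical device,
which appears in the lower bound of \cite[Proposition~3.1]{ESS}.

Among later works, Tautenhahn and Veseli\'c \cite{TV} give a short variant of
the argument of \cite{ESS} for alloy-type potentials, and identify the reverse
H\"older inequality as the central estimate of that argument. Elgart and Sodin
\cite{ES} apply the two-sided bounds of \cite{ESS} to the trimmed Anderson
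model.

\subsection{Notation and statement of the theorem}

We keep the setting of \cite{ESS}. Let $\mathcal V$ be the vertex set of a
finite or countable graph in which every vertex has at most $\kappa$
neighbours. We write $x\sim y$ for adjacency and $\dist$ for the graph
distance. The real random variables $v(x)$, $x\in\mathcal V$, are independent,
and $\langle\cdot\rangle$ stands for expectation. Their common law $\mu$
satisfies, for some $\alpha,q>0$,
\begin{enumerate}
\item[{\bf A1}] $\mu[t-\epsilon,t+\epsilon]\le C_{\bf A1}\epsilon^\alpha$ for
all $t\in\mathbb R$ and $\epsilon>0$;
\item[{\bf A2}] $\int|v|^q\,d\mu(v)\le C_{\bf A2}$.
\end{enumerate}
We are also given deterministic $k\times k$ matrices $A(x)=A(x)^*$,
$B(x)=B(x)^*$ and, for $x\sim y$, $K(x,y)=K(y,x)^*$, whose operator norms obey
\begin{enumerate}
\item[{\bf B1}] $\|A(x)\|\le C_{\bf B1}$ and $\|A(x)^{-1}\|\le C_{\bf B1}$;
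\item[{\bf B2}] $\|B(x)\|\le C_{\bf B2}$;
\item[{\bf B3}] $\|K(x,y)\|\le C_{\bf B3}$.
\end{enumerate}
Set $V(x)=v(x)A(x)+B(x)$. For $g>0$, the formula
\begin{equation}\label{eq:H}
(H\psi)(x)=V(x)\psi(x)+g^{-1}\sum_{y\sim x}K(x,y)\psi(y)
\end{equation}
defines a self-adjoint operator in $\ell^2(\mathcal V)\otimes\mathbb C^k$,
since the hopping term is bounded. For $\lambda\notin\mathbb R$, the
$k\times k$ blocks of $G_\lambda=(H-\lambda)^{-1}$ are denoted by
$G_\lambda(x,y)$.

Define $s_0$ by
\begin{equation}\label{eq:s0}
\frac1{s_0}=\frac{2k-1}{q}+\frac k\alpha~.
\end{equation}
No probability measure satisfies {\bf A1} with $\alpha>1$, so $s_0<1/k\le1$.
In particular, $t\mapsto t^s$ is subadditive on $[0,\infty)$ for $0<s<s_0$.

\begin{thm}\label{thm}
Let $0<s<s_0$. There is a constant $C$, depending only on $s$, $\alpha$, $q$
and $C_{\bf A1}$--$C_{\bf B3}$, with the following property. If
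$\lambda\in\mathbb R$ and $g\ge C\kappa^{1/s}/(1+|\lambda|)$, then for all
$x,y\in\mathcal V$ and $\epsilon>0$
\begin{equation}\label{eq:main}
\langle\|G_{\lambda+i\epsilon}(x,y)\|^s\rangle
\le\frac{C}{(1+|\lambda|)^s}
\left(\frac{C\kappa}{g^s(1+|\lambda|)^s}\right)^{\dist(x,y)}~.
\end{equation}
Moreover, the limit $G_{\lambda+i0}(x,y)$ exists almost surely, and the
left-hand side tends to $\langle\|G_{\lambda+i0}(x,y)\|^s\rangle$ as
$\epsilon\to+0$.
\end{thm}

This contains \cite[Theorem~1.1]{ESS}, including the endpoint, because the
range considered there is
\[ 0<s\le\frac{\alpha q}{2k\alpha+kq}~,\qquad\text{whereas}\qquad
s_0=\frac{\alpha q}{(2k-1)\alpha+kq}~. \]
For the deduction of a Wegner estimate and of dynamical localisation from the
theorem, to which we add nothing, see \cite{ESS}.

\subsection{Extension to alloy-type models}

Let $\Gamma\subset\mathbb Z^d$, and let $v(\m)$, $\m\in\Gamma$, be independent
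with a common law satisfying {\bf A1} and {\bf A2}. Let
$a:\mathbb Z^d\to\mathbb R$ be non-zero at exactly $k$ points, and put
\begin{equation}\label{eq:alloy}
V(\n)=\sum_{\m\in\Gamma}a_{\n-\m}\,v(\m)~.
\end{equation}
We assume that for each $\n\in\mathbb Z^d$ at least one coefficient in this sum
is non-zero. The signs of the coefficients are arbitrary.

\begin{thm}\label{thm:alloy}
The conclusions of Theorem~\ref{thm} hold for the operator \eqref{eq:H} in
$\ell^2(\mathbb Z^d)$ with $K\equiv1$ and the potential \eqref{eq:alloy}. Here
$\kappa=2d$, the number $s_0$ is given by \eqref{eq:s0}, and $C$ may also
depend on the non-zero values of $a$.
\end{thm}

\section{Proof of the theorems}\label{s:proof}

Fix $0<s<s_0$. From now on $C,C_0,C_1$ denote constants which depend only on
$k$ and on the parameters listed in the theorems; the value of $C$ may change
from line to line. Since $k<1/s$, the dependence on $k$ can be removed by
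taking a maximum over finitely many values.

Call a function of $v\in\mathbb R$ \emph{admissible} if it equals $P(v)/Q(v)$,
where $P$ and $Q$ are complex polynomials, $\deg P\le k-1$, $\deg Q\le k$, and
$Q$ has no real zeros. The following decoupling inequality is proved in
Section~\ref{s:two}.

\begin{lemma}\label{lem}
Let $W(v)=vA+B-\lambda$, where $\lambda\in\mathbb C$ and $A,B$ are square
matrices of size at most $k$ obeying the bounds {\bf B1}, {\bf B2}. If $F(v)$
is a matrix of the same size with admissible entries, then
\[ (1+|\lambda|)^s\int\|F(v)\|^s\,d\mu(v)
   \le C\int\|F(v)W(v)\|^s\,d\mu(v)~. \]
\end{lemma}

\begin{prop}\label{prop}
There is $C_0\ge1$ such that for all $\lambda\notin\mathbb R$ and
$x,y\in\mathcal V$
\[ \langle\|G_\lambda(x,y)\|^s\rangle\le\frac{C_0}{(1+|\lambda|)^s}
\Big\{\delta_{xy}+g^{-s}\sum_{z\sim y}\langle\|G_\lambda(x,z)\|^s\rangle\Big\}~.\]
\end{prop}

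\begin{proof}
Freeze all the random variables except $v=v(y)$. Write $G=G_\lambda$ and
$A=A(y)$, and let $G^0$ be the value of $G$ at $v=0$. The resolvent identity
gives
\begin{equation}\label{eq:rank}
G(x,y)\,\big(1+vAG^0(y,y)\big)=G^0(x,y)~.
\end{equation}
The case $x=y$ shows that the matrix in brackets has the inverse
$1-vAG(y,y)$, for every real $v$. By Cramer's rule, the entries of $G(x,y)$ are
therefore admissible functions of $v$. Applying Lemma~\ref{lem} and then
averaging over the frozen variables, we get
\begin{equation}\label{eq:dec}
(1+|\lambda|)^s\langle\|G(x,y)\|^s\rangle
\le C\langle\|G(x,y)(V(y)-\lambda)\|^s\rangle~.
\end{equation}
The $(x,y)$ block of the identity $G(H-\lambda)=1$ reads
\[ G(x,y)(V(y)-\lambda)=\delta_{xy}-g^{-1}\sum_{z\sim y}G(x,z)K(z,y)~. \]
Insert this in \eqref{eq:dec}, and use {\bf B3} and the subadditivity of $t^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
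Fix $x$, $\lambda\in\mathbb R$ and $\epsilon>0$, and set
\[ u(y)=\langle\|G_{\lambda+i\epsilon}(x,y)\|^s\rangle~,\qquad
\beta=C_0(1+|\lambda|)^{-s}~,\qquad\theta=\beta\kappa g^{-s}~. \]
Take $(2C_0)^{1/s}\ge2C_0$ as the constant in the theorem, so that
$\theta\le1/2$. Let $T$ be the adjacency matrix of the graph multiplied by
$\beta g^{-s}$; its row and column sums are at most $\theta$. Since
$|\lambda+i\epsilon|\ge|\lambda|$, Proposition~\ref{prop} gives
$u\le\beta\delta_x+Tu$. We iterate this inequality. As
$u\le\epsilon^{-s}$, the remainder $T^nu$ tends to zero, whence
$u\le\beta\sum_{n\ge0}T^n\delta_x$. The function $T^n\delta_x$ has total mass
at most $\theta^n$, and vanishes at $y$ if $n<\dist(x,y)$. Thus
\begin{equation}\label{eq:u}
u(y)\le2\beta\,\theta^{\dist(x,y)}~,\qquad\sum_yu(y)\le2\beta~.
\end{equation}
The first inequality proves \eqref{eq:main}.

The second one gives the boundary values, by the standard argument from Simon
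and Wolff \cite{SW}. For a unit vector $e\in\mathbb C^k$, let $\nu$ be the
spectral measure of $H$ associated with $\delta_x\otimes e$, and let
$\psi_\epsilon=G_{\lambda+i\epsilon}^*(\delta_x\otimes e)$. Then
$\psi_\epsilon(y)=G_{\lambda+i\epsilon}(x,y)^*e$, so
$\langle\|\psi_\epsilon\|^s\rangle\le2\beta$ by \eqref{eq:u}. As
$\epsilon\downarrow0$,
\[ \|\psi_\epsilon\|^2=\int\frac{d\nu(t)}{(t-\lambda)^2+\epsilon^2}
\ \uparrow\ \int\frac{d\nu(t)}{(t-\lambda)^2}=:R_e^2~, \]
and hence $\langle R_e^s\rangle\le2\beta$. In particular $R_e<\infty$ almost
surely. In that event $(t-\lambda+i\epsilon)^{-1}$ converges in $L^2(\nu)$,
that is, $\psi_\epsilon$ converges. Letting $e$ run over an orthonormal basis,
we see that $G_{\lambda+i\epsilon}(x,y)$ converges almost surely and that
$\|G_{\lambda+i\epsilon}(x,y)\|^s\le\sum_eR_e^s$. Dominated convergence
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alloy}]
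Only \eqref{eq:dec} needs a new justification. We decouple the variables one at
a time (compare \cite[Lemma~C.2]{ASFH}). Let $\lambda\notin\mathbb R$ and
$f=G_\lambda(\m,\n)$. Write $V(\n)=c_1v_1+\dots+c_Jv_J$, where $1\le J\le k$,
the $c_j$ are the non-zero coefficients in \eqref{eq:alloy}, and the $v_j$ are
the corresponding random variables.

The variable $v_j$ enters $H$ multiplied by a diagonal matrix supported on a
set $X\ni\n$ of $k$ sites. The argument at \eqref{eq:rank}, with $X$ in place
of $y$ and this matrix in place of $A$, shows that $f$ is an admissible
function of $v_j$. Put $\xi_0=-\lambda$ and $\xi_j=c_jv_j+\xi_{j-1}$, so that
$\xi_{j-1}$ does not depend on $v_j$. Apply Lemma~\ref{lem} in the variable
$v_j$, with the scalars $A=c_j$, $B=0$ and with $-\xi_{j-1}$ in place of
$\lambda$. After averaging over the other variables,
\[ \langle|f|^s(1+|\xi_{j-1}|)^s\rangle\le C\langle|f|^s|\xi_j|^s\rangle~,
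\qquad j=1,\dots,J~. \]
Since $\xi_J=V(\n)-\lambda$, these $J$ inequalities combine to give
\eqref{eq:dec}.
\end{proof}

\section{A two-point estimate on ratios of polynomials}\label{s:two}

\begin{proof}[Proof of Lemma~\ref{lem}]
Since $\|F\|^s\le\sum_{i,j}|F_{ij}|^s$, we may replace $F$ on the left-hand
side by one of its entries $f=P/Q\not\equiv0$. Let $Z\subset\mathbb C$ consist
of the zeros of the polynomials $P$, $Q$ and $\det W$. The last of these has
leading coefficient $\det A\ne0$, so $Z$ has at most $3k$ points. For real $v$,
put
\[ N(v)=\max\Big\{1,\ |v|^q,\ \max_{\zeta\in Z}|v-\zeta|^{-\alpha}\Big\}~. \]
By {\bf A1}, {\bf A2} and the union bound, $\mu\{N>t\}\le D/t$ for all $t>0$,
where $D=1+C_{\bf A2}+3kC_{\bf A1}$. As $s<s_0$, it follows that
\begin{equation}\label{eq:N}
\int N^{s/s_0}\,d\mu\le C~,\qquad\mu\{N\le2D\}\ge\frac12~.
\end{equation}
Fix a real $w$ with $N(w)\le2D$. Then $|w|\le C$, and $|w-\zeta|\ge1/C$ for all
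$\zeta\in Z$.

\vspace{2mm}\noindent{\bf Comparison with the value at $w$.}
For real $v$ we have $|v-w|\le CN(v)^{1/q}$. Hence, if $a$ is a zero of $P$ and
$b$ is a zero of $Q$,
\begin{align*}
\frac{|v-a|}{|w-a|}&\le1+\frac{|v-w|}{|w-a|}\le CN(v)^{1/q}~,\\
\frac{|w-b|}{|v-b|}&\le1+\frac{|v-w|}{|v-b|}\le CN(v)^{1/q+1/\alpha}~.
\end{align*}
The ratio $|f(v)/f(w)|$ is a product of at most $k-1$ factors of the first kind
and at most $k$ of the second. By the definition \eqref{eq:s0} of $s_0$,
\[ |f(v)|\le CN(v)^{1/s_0}\,|f(w)|~. \]
Raising this to the power $s$ and integrating in $v$, we obtain from
\eqref{eq:N}
\begin{equation}\label{eq:point}
\int|f|^s\,d\mu\le C|f(w)|^s\le C\,\|F(w)W(w)\|^s\,\|W(w)^{-1}\|^s~.
\end{equation}

\vspace{2mm}\noindent{\bf The point $w$ is not resonant.}
We claim that
\begin{equation}\label{eq:nonres}
\|W(w)^{-1}\|\le C/(1+|\lambda|)~.
\end{equation}
Indeed, $\|wA+B\|\le C_1$. If $|\lambda|\ge2C_1+1$, then
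$\|W(w)^{-1}\|\le(|\lambda|-C_1)^{-1}\le2/(1+|\lambda|)$. Otherwise $\lambda$
and the entries of $W(w)$ are bounded, while
\[ |\det W(w)|=|\det A|\,\prod_j|w-\zeta_j|\ge1/C \]
by {\bf B1}, where the $\zeta_j\in Z$ are the zeros of $\det W$. Now
\eqref{eq:nonres} follows from Cramer's rule.

\vspace{2mm}
By \eqref{eq:point} and \eqref{eq:nonres},
\[ (1+|\lambda|)^s\int|f|^s\,d\mu\le C\,\|F(w)W(w)\|^s \]
for every $w$ in the set $\{N\le2D\}$, which has measure at least $1/2$.
Integration over this set proves the lemma.
\end{proof}

\end{document}
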